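\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Do}{\mathsf{D}}
\DeclareMathOperator{\s}{\sigma}

\begin{document}
\title{The inverse Davenport problem is coNP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal zero-sum sequences of maximal length over a finite abelian group have been classified for groups of rank at most two. The $p$-groups form the other classical family for which this length, Davenport's constant, is known. We show that for them the classification problem has a negative answer, unless $\NP=\coNP$: for each prime power $q\ge 3$, it is $\coNP$-complete to recognize the minimal zero-sum sequences of maximal length over the groups $C_q^r$. This remains true for sequences that differ in only two terms from the standard examples. The same construction shows that recognizing the equality cases of the Alon--F\"uredi covering theorem is $\coNP$-complete. We also give extremal sequences over $C_p^3$ that do not arise from groups of smaller rank.
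\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. Davenport's constant $\Do(G)$ is the greatest length of a sequence over $G$ that has sum zero but has no proper subsequence with sum zero. If $G$ is the class group of a number field, it is the greatest number of prime ideal factors of an irreducible algebraic integer. Since the 1960s its value has been known for two large families, namely groups of rank at most two and $p$-groups \cite{olson}. See \cite{survey,book} for the history of the subject and its applications.

The associated inverse problem asks for a description of all sequences that attain this length. For the first family it is solved. Gao and Geroldinger \cite{gg99} conjectured that every such sequence over $C_n^2$ has a term of multiplicity $n-1$. This statement, known as Property \textbf{B}, was reduced to prime $n$ by Gao, Geroldinger and Grynkiewicz \cite{ggg} and proved for primes by Reiher \cite{reiher}. Schmid \cite{schmid} derived from it an explicit list for every group of rank two.

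For the second family the inverse problem has remained open. Elementary $2$-groups are easy, and there are classifications for some groups $C_2^{r-1}\oplus C_{2n}$ of small rank \cite{schmid3,chensavchev}. It is known that in large rank an extremal sequence need not have a repeated term \cite{gg99,opss}. Recently, Gao, Geroldinger, Wang and Zeng \cite{ggwz} studied the approximate structure of long sequences over $C_n^r$, for fixed $r$ and large $n$, and used it to determine $\Do(C_n^r)$ in that range. Concerning the exact structure, Geroldinger and Yang \cite[Section 3]{gy} point out that for $r\ge 3$ not even a conjecture is available.

Here we give a reason for this. For each prime power $q\ge3$, we show that recognizing the extremal sequences over $C_q^r$, with $r$ varying, is $\coNP$-complete. Hence, unless $\NP=\coNP$, no list, parametrization or recursive construction with efficiently checkable conditions produces exactly these sequences (Theorem \ref{thm_hard}). The difficulty is present at distance two from the standard examples and for arbitrarily large $q$, so an approximate structure theorem does not remove it. Our result concerns unbounded rank. It does not exclude a classification in rank three, say, and it says nothing on the value of $\Do(G)$. We do show that new types of sequences occur in rank three (Proposition \ref{prop_three}).

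That zero-sum problems for sequences of unrestricted length are hard is standard. The difficulty is to reach the extremal length exactly: each cyclic summand $C_n$ used in the reduction has to be accompanied by $n-1$ terms. We therefore build logical gates that lose no length. Our conjunction gate adapts a device from \cite[Lemma 3.1]{ggwz}, where it is used in a lower bound for $\Do(C_n^r)$. The use of complexity to exclude a description of equality cases follows Chan and Pak \cite{chanpak}, who did this for the Alexandrov--Fenchel inequality.

\section{Notation and terminology}

For integers $a,b$ we write $[a,b]=\{z\in\Z\colon a\le z\le b\}$. Congruence modulo $0$ means equality.

Groups are finite, abelian and written additively, and $C_n$ is cyclic of order $n$. If $G\cong C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$, then $r$ is the rank of $G$, the $n_i$ are its invariant factors, and
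\[\Do^*(G)=1+\sum_{i=1}^r(n_i-1).\]
By a basis we mean a tuple $(e_1,\dots,e_r)$ with $G=\bigoplus_i\langle e_i\rangle$ whose orders are the invariant factors, in any order.

A sequence $S=g_1\cdots g_\ell$ over $G$ is an element of the free abelian monoid on $G$. It has length $|S|=\ell$ and sum $\s(S)=\sum_i g_i$, and it is squarefree if its terms are distinct. A set $I\subset[1,\ell]$ with $\sum_{i\in I}g_i=0$ is a \emph{zero set} of $S$. It is proper if $\emptyset\ne I\ne[1,\ell]$. A sequence whose only zero set is $\emptyset$ is zero-sum free. A non-empty sequence with sum zero and no proper zero set is a minimal zero-sum sequence. As in \cite{schmid}, we abbreviate this to mzss, and we write ml-mzss for a mzss of the maximal length $\Do(G)$.

If $\s(S)=0$, then complements of zero sets are zero sets. Thus $(-\s(T))T$ is a mzss if and only if $T$ is zero-sum free.

For $J\subset[1,\ell]$ we put
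\[N_J(S)=\sum_{I}(-1)^{|I|},\]
where $I$ runs over the zero sets of $S$ that are disjoint from $J$. This is the coefficient of $X^0$ in the element $\prod_{i\notin J}(1-X^{g_i})$ of the group ring. If $S$ is a mzss, then $N_J(S)=1$ for each $J\ne\emptyset$. For $p$-groups these identities, read modulo $p$, are the starting point of the polynomial method.

As input to an algorithm, a sequence is given by the orders of a basis and the list of the coordinate vectors of its terms. A \emph{formula} is a conjunction of $m\ge1$ clauses, each a disjunction of three literals.

\section{Formulation of results}

We first recall the standard examples and say what we mean by a classification.

\begin{definition}
A sequence is \emph{triangular} if, for some basis $(e_1,\dots,e_r)$, it equals $(-\s(T))T$ with $T=T_1\cdots T_r$, where $T_i$ consists of $\ord e_i-1$ terms from $e_i+\langle e_{i+1},\dots,e_r\rangle$.
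\end{definition}

Such a $T$ is zero-sum free, as one sees by considering the least $i$ for which a subsequence meets $T_i$. So a triangular sequence is a mzss of length $\Do^*(G)$. For $r=2$ these are the sequences of the first type in \cite[Theorem 3.2]{schmid}, and Property \textbf{B} amounts to saying that every ml-mzss over $C_n^2$ is triangular.

\begin{definition}
A set $\mathcal S$ of sequences has a \emph{classification} if there is a polynomial-time algorithm that, given a string of parameters, either rejects it or outputs a member of $\mathcal S$, and if each member of $\mathcal S$ is obtained from a string whose length is polynomial in the size of that member.
\end{definition}

This is a weak requirement. The parameters may include bases, subgroups, permutations, integers subject to congruences and inequalities, and the record of polynomially many steps of a recursive construction. The lists in \cite{schmid,schmid3} are classifications in this sense.

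Our main construction is unconditional and applies to arbitrary groups.

\begin{theorem}
\label{thm_main}
Let $F$ be a formula with $m$ clauses, and let $G$ be a group with at least $7m$ invariant factors greater than $2$. In time polynomial in $\Do^*(G)$ one can construct a sequence $S$ over $G$, of length $\Do^*(G)$ and with sum zero, that has the following properties.
\begin{enumerate}
\item $S$ is a mzss if and only if $F$ is unsatisfiable.
\item $S$ differs in at most two terms from a triangular sequence.
\item There is a basis $(e_1,\dots,e_r)$ such that each $e_i$ occurs at least $\ord e_i-3$ times in $S$.
\item If $G$ is a $p$-group, then $N_J(S)\equiv1\pmod p$ whenever $1\le|J|\le m-2$.
\end{enumerate}
\end{theorem}

The number two in (2) is optimal, as two sequences with the same sum cannot differ in exactly one term. Applied to a satisfiable formula, (4) shows that the congruences for $N_J$ with $|J|\le r/7-3$ do not characterize the ml-mzss over $C_q^r$, for any prime power $q\ge3$.

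\begin{theorem}
\label{thm_hard}
Let $q\ge3$ be a prime power. It is $\coNP$-complete to decide, given $r$ and a sequence $S$ over $C_q^r$, whether $S$ is a ml-mzss. This remains true under any one of the following restrictions.
\begin{enumerate}
\item $S$ differs in at most two terms from a given triangular sequence.
\item $q$ is odd and $\prod_{i=1}^re_i^{q-2}$ divides $S$, where $(e_1,\dots,e_r)$ is the standard basis.
\item $S$ is squarefree.
\end{enumerate}
The ml-mzss over the groups $C_q^r$, $r\in\N$, have a classification if and only if $\NP=\coNP$.
\end{theorem}

In (2) the multiplicity is just one below that in Property \textbf{B}. With $q-1$ in place of $q-2$ there is exactly one ml-mzss. The condition $q\ge3$ is needed too, since over $C_2^r$ each ml-mzss consists of a basis and its sum. As $C_4^r$ is an extension of $C_2^r$ by $C_2^r$, the transfer of a classification from a subgroup and a quotient to the whole group, which succeeds in rank two \cite{ggg,schmid}, has no counterpart in arbitrary rank unless $\NP=\coNP$.

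The next result shows that, for $p$-groups of bounded exponent, the difficulty is governed by the number of invariant factors greater than $2$.

\begin{proposition}
\label{prop_time}
For a $p$-group with invariant factors $n_1,\dots,n_r$, the ml-mzss can be recognized in time $2^{\sum_i(n_i-2)}$, up to a polynomial factor. Under the Exponential Time Hypothesis there is a $c>0$ such that, for each prime power $q\ge3$, the ml-mzss over $C_q^r$ cannot be recognized in time $2^{cr}r^{O(1)}$.
\end{proposition}

By a theorem of Alon and F\"uredi \cite{af}, at least $k$ hyperplanes are needed to cover all non-zero vertices of $\{0,1\}^k$ while avoiding the origin. Our proof applies to the equality case of this theorem as well.

\begin{theorem}
\label{thm_af}
It is $\coNP$-complete to decide whether $k$ given hyperplanes in $\mathbb Q^k$, none of which contains the origin, cover $\{0,1\}^k\setminus\{0\}$.
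\end{theorem}

Finally, we consider rank three. The usual way to obtain a ml-mzss is to take $\Do(H)-1$ terms in a subgroup $H$ and to add a lift of a ml-mzss over $G/H$. The following sequences cannot be obtained in this way.

\begin{proposition}
\label{prop_three}
Let $n\ge7$ and let $(e_1,e_2,e_3)$ be a basis of $C_n^3$. Then
\[
e_1^{n-6}\,e_2^{n-3}(e_2+e_1)^4(e_2-e_1)\,e_3^{n-3}(e_3+e_2)^2(e_3+e_1-2e_2)^2(e_1-e_3)
\]
is a mzss of length $3n-2$ in which no term occurs more than $n-3$ times. If $n$ is prime, then it is a ml-mzss, and each subgroup $H$ with $\{0\}\ne H\ne C_n^3$ contains fewer than $\Do(H)-1$ of its terms.
\end{proposition}

\section{Proof of the results}

After stating the results that we use, we encode a formula as a system of linear forms with forbidden values. We then turn this system into a sequence.

\subsection{Known results}

We need the solution of the direct problem for $p$-groups \cite{olson}.

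\begin{theorem}
\label{thm_olson}
If $G$ is a $p$-group, then $\Do(G)=\Do^*(G)$.
\end{theorem}

The first part of the next theorem is due to Cook \cite{cook}. The second is a consequence of the Sparsification Lemma of \cite{ipz}.

\begin{theorem}
\label{thm_sat}
Deciding whether a formula is unsatisfiable is $\coNP$-complete. Under the Exponential Time Hypothesis there is a $c_0>0$ such that this cannot be done in time $2^{c_0m}m^{O(1)}$ for formulas with $m$ clauses.
\end{theorem}

\subsection{Two lemmas}

A \emph{tight system} consists of numbers $a_1,\dots,a_s\in\N$, called widths, and linear forms $L_1,\dots,L_s$ with integer coefficients in exactly
\[k=a_1+\dots+a_s\]
variables. Given moduli $q_1,\dots,q_s$, we call $x\in\{0,1\}^k$ \emph{admissible} if
\[L_i(x)\not\equiv c\pmod{q_i}\qquad\text{for all }i\in[1,s]\text{ and }c\in[1,a_i].\]

\begin{lemma}
\label{lem_seq}
Let a tight system be given, and let $(e_1,\dots,e_r)$ be a basis of $G$ with $r\ge s$. Put $q_i=\ord e_i$, and suppose that $q_i>a_i$ for $i\in[1,s]$. For each variable $y$, let $v_y=\sum_{i=1}^sc_{i,y}e_i$, where $c_{i,y}$ is the coefficient of $y$ in $L_i$. Then
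\[T=\prod_y v_y\ \prod_{i=1}^se_i^{q_i-1-a_i}\prod_{i=s+1}^re_i^{q_i-1}\]
has length $\Do^*(G)-1$. It is zero-sum free if and only if there is no non-zero admissible point for the moduli $q_1,\dots,q_s$.
\end{lemma}

\begin{proof}
The claim on the length follows from $k=\sum_i a_i$. Consider a subsequence of $T$, let $x\in\{0,1\}^k$ record which of the terms $v_y$ it uses, and let $d_i$ be the number of the remaining copies of $e_i$ that it uses. Its sum is zero if and only if $d_i=0$ for $i>s$ and
\[L_i(x)+d_i\equiv0\pmod{q_i}\qquad\text{for }i\in[1,s].\]
This congruence has a solution $d_i\in[0,q_i-1-a_i]$ if and only if $L_i(x)$ is not congruent to an element of $[1,a_i]$. For $x=0$ the only solution is $d_i=0$, which gives the empty subsequence.
\end{proof}

\begin{lemma}
\label{lem_gates}
From a formula $F$ with $m$ clauses one can construct, in polynomial time, a tight system with $s\le7m$ forms and widths in $\{1,2\}$ that has the following properties.
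\begin{enumerate}
\item The last form is $L_s=z-o$ for two distinct variables $z,o$, and $a_s=1$.
\item Each variable other than $z$ belongs to one form $L_i$ with $i<s$, in the sense that it has coefficient $1$ in $L_i$ and occurs in no earlier form. Exactly $a_i$ variables belong to $L_i$.
\item For any moduli each of which is $0$ or at least $3$, a non-zero admissible point exists if and only if $F$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $F$ as a circuit with gates of two inputs. Each clause is computed from its literals by two disjunction gates, and the clauses are joined by a chain of $m-1$ conjunction gates. We start with a variable $z$ and introduce forms and variables in the order of evaluation of the circuit. Each literal and each gate will be represented by a variable.

For each Boolean variable $X$ that occurs in $F$, we introduce variables $t,f$, representing $X$ and $\neg X$, and the form
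\begin{equation}
\label{eq_var}
t+f-z\qquad\text{of width }2.
\end{equation}
For a disjunction gate whose inputs are represented by $b,b'$, we introduce a variable $w$, representing the gate, and the form
\begin{equation}
\label{eq_or}
w-b-b'\qquad\text{of width }1.
\end{equation}
For a conjunction gate whose inputs are represented by $b,b'$, we introduce variables $u,u',w$, the last of which represents the gate, and the two forms
\begin{align}
\label{eq_and1}
&u+u'+b+b'&&\text{of width }2,\\
\label{eq_and2}
&w-u+u'&&\text{of width }1.
\end{align}
Finally, if $o$ represents the output gate, we add the form $z-o$ of width $1$.

Properties (1) and (2) hold by construction. They show that the number of variables is $1+\sum_{i<s}a_i=\sum_{i\le s}a_i$, so the system is tight. Moreover, $s\le 3m+2m+2(m-1)+1\le7m$. It remains to prove (3).

Suppose that $F$ has a satisfying assignment. We put $z=1$, and we give each variable that represents a literal or a gate the truth value of that literal or gate. At a conjunction gate we put
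\[(u,u')=(0,0),\ (1,1),\ (1,0)\qquad\text{for}\qquad b+b'=0,\ 1,\ 2,\]
respectively. Then the forms \eqref{eq_var}, \eqref{eq_and2} and $z-o$ take the value $0$, the forms \eqref{eq_or} take values in $\{0,-1\}$, and the forms \eqref{eq_and1} take values in $\{0,3\}$. For the moduli in question, neither $0$ nor $-1$ is congruent to $1$, and neither $0$ nor $3$ is congruent to $1$ or $2$. So we have found a non-zero admissible point.

Conversely, consider any admissible point. At a disjunction gate, $b=b'=0$ implies $w=0$, since otherwise \eqref{eq_or} equals $1$. At a conjunction gate, \eqref{eq_and1} is neither $1$ nor $2$. Hence $b+b'=0$ implies $u=u'=0$, and $b+b'=1$ implies $u=u'=1$. Further, $u=u'$ implies $w=0$, since otherwise \eqref{eq_and2} equals $1$. Thus, at a conjunction gate,
\begin{equation}
\label{eq_sound}
w=1\quad\text{implies}\quad b=b'=1\ \text{ and }\ u\ne u'.
\end{equation}

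If $z=0$, then \eqref{eq_var} forces $t=f=0$ for each $X$. By the preceding paragraph and induction along the circuit, all variables vanish. So a non-zero admissible point has $z=1$. Then \eqref{eq_var} excludes $t=f=1$. We declare $X$ to be true if and only if $t=1$. Each literal whose variable equals $1$ is then true. By induction along the circuit, so is each gate whose variable equals $1$. As $z-o\ne1$, we have $o=1$, and the assignment satisfies $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

We take the system of Lemma \ref{lem_gates} and a basis $(e_1,\dots,e_r)$ of $G$ whose first $s$ elements have order at least $3$. Let $T$ be as in Lemma \ref{lem_seq}, and put
\[S=(-\s(T))T.\]
Then $|S|=\Do^*(G)$ and $\s(S)=0$. The two lemmas give (1), and (3) holds because all widths are at most $2$.

We prove (2). If the variable $y$ belongs to $L_i$, then $v_y\in e_i+\langle e_{i+1},\dots,e_r\rangle$. For $i<s$, these $a_i$ terms and the $q_i-1-a_i$ additional copies of $e_i$ together make up $q_i-1$ terms in this coset. The remaining terms of $T$ are $v_z$, then $q_s-2$ copies of $e_s$, and $q_i-1$ copies of $e_i$ for each $i>s$. So, if $T'$ arises from $T$ on replacing $v_z$ by $e_s$, then $(-\s(T'))T'$ is triangular. It differs from $S$ in at most two terms.

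We prove (4). Fix a conjunction gate, with variables $u,u',w$. Let $e$ be the basis element that corresponds to its form \eqref{eq_and2}, and let $n=\ord e$. Let $A$ consist of the position of $v_u$ in $S$, and let $B$ consist of the positions of $v_{u'}$ and of the $n-2$ additional copies of $e$. The variables $u,u'$ occur only in \eqref{eq_and1} and \eqref{eq_and2}, so
\[v_u=v_{u'}+(n-2)e.\]
Hence the terms in $A$ and those in $B$ have the same sum.

\medskip
\noindent\textbf{Assertion:} Each proper zero set of $S$ meets $A\cup B$ either in $A$ or in $B$.

\smallskip
\noindent\emph{Proof of Assertion:} The claim is invariant under complements, so we may assume that the zero set omits the term $-\s(T)$. By the proof of Lemma \ref{lem_seq}, it determines a non-zero admissible point, and this point has $o=1$. Applying \eqref{eq_sound} backwards along the chain of conjunction gates, we find that $w=1$ and $u\ne u'$ at each of them. If $(u,u')=(1,0)$, then \eqref{eq_and2} equals $0$, and the zero set uses none of the additional copies of $e$. If $(u,u')=(0,1)$, then \eqref{eq_and2} equals $2$, and it uses all $n-2$ of them. This proves the assertion.

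\medskip
Consequently, the symmetric difference with $A\cup B$ is an involution without fixed points on the proper zero sets of $S$. It changes cardinalities by $\pm(n-2)$.

The $m-1$ sets $A\cup B$ attached to the conjunction gates are pairwise disjoint. If $1\le|J|\le m-2$, then one of them is disjoint from $J$, and its involution pairs off the proper zero sets that are disjoint from $J$. If $p$ is odd, then $n-2$ is odd, and each pair contributes $0$ to $N_J(S)$. If $p=2$, then each pair contributes an even number. The empty set contributes $1$, and the set of all positions meets $J$. Thus $N_J(S)\equiv1\pmod p$. \qed

\subsection{Proof of Theorems \ref{thm_hard} and \ref{thm_af}}

By Theorem \ref{thm_olson}, a sequence over $C_q^r$ fails to be a ml-mzss if and only if its length is not $r(q-1)+1$, or its sum is not zero, or it has a proper zero set. So the problem lies in $\coNP$. Theorem \ref{thm_main} with $G=C_q^{7m}$, together with Theorem \ref{thm_sat}, shows that it is $\coNP$-hard, even under restriction (1).

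For (2), let $q$ be odd, and take all moduli equal to $q$. We have $L\equiv2$ if and only if $\frac{q+1}{2}L\equiv1$. So in the system of Lemma \ref{lem_gates} we may replace each form $L$ of width $2$ by the two forms $L$ and $\frac{q+1}{2}L$, each of width $1$. The new system is tight, has the same admissible points, and consists of $k$ forms of width $1$. Lemma \ref{lem_seq} with $G=C_q^k$ gives a sequence $T$ that is divisible by $\prod_{i=1}^ke_i^{q-2}$, and $(-\s(T))T$ is a ml-mzss if and only if $F$ is unsatisfiable.

For (3) we replace terms by blocks, a device that is familiar from the construction of long squarefree sequences (cf.\ \cite{gg99,opss}). Let $S=g_1\cdots g_\ell$ be the sequence over $C_q^r$, $r=7m$, constructed in the proof of Theorem \ref{thm_main}. Its terms are non-zero: each term of $T$ has a coordinate equal to $1$, and the $e_s$-coordinate of $-\s(T)$ is $2$. Hence for each $j$ there is an $e\in\{e_1,e_2\}$ with $g_j\notin\langle e\rangle$. The $q$ elements
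\[e,\ 2e,\ \dots,\ (q-1)e,\ g_j-\tbinom q2e\]
are distinct and have sum $g_j$. We denote them by $h_{j,1},\dots,h_{j,q}$. We adjoin new basis elements $f_1,\dots,f_\ell$ of order $q$ and put
\[S'=\prod_{j=1}^{\ell}\prod_{i=1}^q(f_j+h_{j,i}).\]
This is a squarefree sequence over $C_q^{r+\ell}$ with sum zero. As $\ell=r(q-1)+1$, its length is $q\ell=(r+\ell)(q-1)+1$. The $f_j$-coordinate shows that a zero set of $S'$ contains all or none of the $j$th block, and this block has sum $g_j$. Thus $S'$ is a ml-mzss if and only if $S$ is.

A set of sequences has a classification if and only if it lies in $\NP$. Indeed, a string of parameters is a certificate of membership. Conversely, for a set in $\NP$, one may take as parameters a sequence together with a certificate. A $\coNP$-complete set lies in $\NP$ if and only if $\NP=\coNP$. This completes the proof of Theorem \ref{thm_hard}.

The problem in Theorem \ref{thm_af} lies in $\coNP$, since an uncovered non-zero vertex certifies a negative answer. We apply Lemma \ref{lem_gates} with all moduli equal to $0$. The equations $L_i=c$, for $i\in[1,s]$ and $c\in[1,a_i]$, define $k$ hyperplanes in $\mathbb Q^k$ that avoid the origin. They cover all other vertices of the cube if and only if $F$ is unsatisfiable. \qed

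\subsection{Proof of Proposition \ref{prop_time}}

Let $S$ be a sequence over the $p$-group $G$. We first check that $|S|=\Do(G)$ and $\s(S)=0$. If $H$ is a proper subgroup, then $\Do(H)<\Do(G)$, because a zero-sum free sequence over $H$ remains zero-sum free when one term outside $H$ is added. So we reject $S$ unless its terms generate $G$, that is, unless their images span $G/pG$.

We choose $r$ terms whose images form a basis of $G/pG$. Each set of the other positions extends in at most one way, by positions of the chosen terms, to a zero set of $S$, and the only candidate is found by linear algebra modulo $p$. The number of sets to be examined is
\[2^{\Do(G)-r}=2^{1+\sum_i(n_i-2)}.\]
This proves the first claim. The second follows, with $c=c_0/7$, from Theorem \ref{thm_sat} and from Theorem \ref{thm_main} for $G=C_q^{7m}$. \qed

\subsection{Proof of Proposition \ref{prop_three}}

Let $S$ denote the sequence. The claims on its length and multiplicities are immediate. We regard the displayed coefficients as integers. They add up to $n$ in each of the three coordinates, so $\s(S)=0$.

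Let $I$ be a zero set. Its $e_3$-coordinates add up to a multiple of $n$ in $[-1,n+1]$. Passing to the complement if necessary, we may assume that they add up to $0$, and we have to show that $I=\emptyset$. Outside $\langle e_1,e_2\rangle$, the set $I$ contains either no term, or $e_1-e_3$ and exactly one other term. These terms therefore contribute $\alpha e_1+\beta e_2$ with
\[(\alpha,\beta)\in\{(0,0),(1,0),(1,1),(2,-2)\}.\]

There are $n+2$ terms in $e_2+\langle e_1\rangle$, and the number $j$ of them in $I$ satisfies $j\equiv-\beta\pmod n$. Their $e_1$-coordinates are $1,1,1,1,-1$ and zeros. These add up to $3$, and any $i$ of them add up to an element of $[-1,i]$. Let $x$ be the sum of the $e_1$-coordinates of the terms in $I$ other than the copies of $e_1$. The possibilities are as follows.
\[
\begin{array}{c|ccccccc}
(\alpha,\beta)&(0,0)&(0,0)&(1,0)&(1,0)&(1,1)&(2,-2)&(2,-2)\\
j&0&n&0&n&n-1&2&n+2\\ \hline
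x\in&\{0\}&[1,4]&\{1\}&[2,5]&[1,5]&[1,4]&\{5\}
\end{array}
\]
A value in $[1,5]$ cannot be cancelled by at most $n-6$ copies of $e_1$. So only the first case occurs, and $I=\emptyset$. Hence $S$ is a mzss.

Now let $n=p$ be prime. By Theorem \ref{thm_olson}, $S$ is a ml-mzss. Its eight distinct terms are pairwise linearly independent, so a subgroup of order $p$ contains at most $p-3$ terms. For subgroups of order $p^2$, it suffices to show that each non-zero linear functional $\chi$ is non-zero on at least $p+1$ terms, since then $\ker\chi$ contains at most $2p-3$ terms. Put $\chi_i=\chi(e_i)$.

If $\chi_2$ and $\chi_3$ are both non-zero, there are at least $2(p-3)\ge p+1$ such terms. If both vanish, there are exactly $p+2$. Suppose that exactly one of them vanishes. Then $\chi$ is non-zero on $p-1$ terms of $e_2^{p-3}e_3^{p-3}(e_3+e_2)^2$, and we need two more. If $\chi_1+\chi_2\ne0$, we take two copies of $e_2+e_1$. If $\chi_1=-\chi_2\ne0$, we take $e_2-e_1$ and $e_1-e_3$. If $\chi_1=\chi_2=0$, we take the two copies of $e_3+e_1-2e_2$. \qed

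\end{document}
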